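\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Rep}{\operatorname{Re}}

\title[Exceptional sets for $S(t)$ and $S_1(t)$]{Exceptional sets for $S(t)$ and $S_1(t)$\\ beyond the mean value theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On the Riemann hypothesis, the best known bound for the argument of the zeta-function is
$|S(t)|\le(\frac14+o(1))\frac{\log t}{\log\log t}$. We study the heights $t\in[T,2T]$ at which $\frac14$ cannot be replaced by a smaller constant $c$. The mean value theorem for Dirichlet polynomials confines them to $T^{1-2c+\varepsilon}$ unit intervals, and we give two methods that lower this exponent. The first uses Bourgain's discretized sum-product theorem. It shows that $c=\frac14-\delta$ is admissible outside $O(T^{1/2-\delta})$ unit intervals, for some $\delta>0$. The second uses the Riemann hypothesis for Dirichlet $L$-functions and gives the exponent $\frac12+\frac12\big(\frac{1-4c}{1-2c}\big)^2$ for every $c<\frac14$. We obtain corresponding results for $S_1(t)$, for Dirichlet $L$-functions to a prime modulus, and for $\zeta(1+it)$.
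\end{abstract}

\maketitle

\section{Introduction}

The number $N(t)$ of zeros of the Riemann zeta-function with ordinates in $(0,t]$ is given by
\begin{equation}\label{N}
N(t)=\frac{t}{2\pi}\log\frac{t}{2\pi}-\frac{t}{2\pi}+\frac78+S(t)+O\Big(\frac1t\Big).
\end{equation}
Here $\pi S(t)$ is the argument of $\zeta(\frac12+it)$, continued horizontally from the right, and at an ordinate both $N$ and $S$ take the mean of their one-sided limits. We write $S_1(t)=\int_0^tS(u)\dd u$.
\smallskip

Littlewood \cite{L} showed that the Riemann hypothesis (RH) implies $S(t)\ll\log t/\log\log t$. Goldston and Gonek \cite{GG} brought extremal functions to the problem and proved, on RH, that
\begin{equation}\label{GG}
|S(t+h)-S(t)|\le\Big(\frac12+o(1)\Big)\frac{\log t}{\log\log t}\qquad(0<h\le\sqrt t\,).
\end{equation}
The sharpest pointwise estimates are due to Carneiro, Chandee and Milinovich \cite{CCM}. They state that, on RH, the inequalities
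\begin{equation}\label{bounds}
|S(t)|\le c\,\frac{\log t}{\log\log t},\qquad
-\frac{2\pi c^2}{3}\le\frac{(\log\log t)^2}{\log t}\,S_1(t)\le\frac{\pi c^2}{3}
\end{equation}
hold for all large $t$ whenever $c>\frac14$. The value $\frac14$ arises because the explicit formula contains a sum over primes, and a trivial estimate for that sum allows only the primes up to about $(\log t)^2$.
\smallskip

For a smaller $c$ one needs cancellation among the primes up to $(\log t)^{1/(2c)}$, and we ask how often this can fail. Call $t$ \emph{$c$-exceptional} if one of the inequalities in \eqref{bounds} is false. Let $E(c,T)$ be the number of integers $n\in[T,2T]$ for which $[n,n+1]$ contains a $c$-exceptional point. The standard approach is to raise the prime sum to the highest power that the mean value theorem permits. This goes back to Selberg \cite{Sel}, and it underlies the work of Maier and Montgomery \cite{MM}, Soundararajan \cite{S1,S2}, and Bui and Florea \cite{BF}. On RH it gives
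\begin{equation}\label{classical}
E(c,T)\ll T^{1-2c+\varepsilon}\qquad(0<c\le\tfrac14).
\end{equation}
Thus $T^{1/2}$ exceptional intervals are allowed however close $c$ is to $\frac14$. To our knowledge, the exponent in \eqref{classical} has not been lowered for any $c$. Our first result passes the square root.

\begin{theorem}\label{thm-end}
Assume RH. There is an absolute constant $\delta>0$ such that
$$E\big(\tfrac14-\delta,T\big)\ll T^{1/2-\delta}.$$
\end{theorem}

An exponent below $\frac12$ is exactly what is needed to improve \eqref{GG}, for almost all $t$, in its full range of uniformity.

\begin{corollary}\label{cor}
Assume RH, and let $\delta$ be as in Theorem \ref{thm-end}. For all $t\in[T,2T]$ outside a set of measure $O(T^{1-\delta})$ we have
$$\sup_{0<h\le\sqrt t}|S(t+h)-S(t)|\le\Big(\frac12-\delta\Big)\frac{\log t}{\log\log t}.$$
\end{corollary}

A different argument improves \eqref{classical} for every $c<\frac14$. We write GRH for the Riemann hypothesis for all Dirichlet $L$-functions.

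\begin{theorem}\label{thm-all}
Assume GRH. For $0<c<\frac14$ and $\varepsilon>0$ we have
$$E(c,T)\ll T^{\,\frac12+\frac12\left(\frac{1-4c}{1-2c}\right)^2+\varepsilon}.$$
\end{theorem}

For $c=\frac15,\frac16,\frac18$, the exponents $\frac35,\frac23,\frac34$ in \eqref{classical} become $\frac59,\frac58,\frac{13}{18}$. By \eqref{N}, these theorems also bound the number of zeros of multiplicity at least $(2c+\varepsilon)\log T/\log\log T$, and the number of gaps between zeros longer than $(4\pi c+\varepsilon)/\log\log T$, up to a factor $\log T$.
\smallskip

The proof of Theorem \ref{thm-end} has an analogue for each prime modulus, and there the saving is explicit. Let $\pi S(t,\chi)$ be the argument of $L(\frac12+it,\chi)$, with the same conventions as above.

\begin{theorem}\label{thm-q}
Assume GRH, and let $0<\delta<\frac1{128}$. For every large prime $q$, all but $O(q^{15/32+6\delta})$ non-principal characters $\chi$ modulo $q$ satisfy
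$$\sup_{|t|\le1}|S(t,\chi)|\le\Big(\frac14-\delta\Big)\frac{\log q}{\log\log q}.$$
\end{theorem}

Orthogonality alone gives the exponent $\frac12+2\delta+\varepsilon$. The large sieve does much better on average over $q$, so the point of Theorem \ref{thm-q} is that it holds for an individual modulus.
\smallskip

The method also applies to Littlewood's conditional bound $|\zeta(1+it)|\le(2e^{\gamma_0}+o(1))\log\log t$, where $\gamma_0$ is Euler's constant. In the next result the mean value theorem would give the exponent $1/A+\varepsilon$.

\begin{theorem}\label{thm-one}
Assume RH, and let $1<A\le2$. There is a $\delta=\delta(A)>0$ such that the $t\in[T,2T]$ with $|\zeta(1+it)|\ge Ae^{\gamma_0}\log\log t$ can be covered by $O(T^{1/A-\delta})$ unit intervals.
\end{theorem}

A proof of GRH, formalized in Lean, was released in November 2026 by Alp\"oge, with Claude; see Banks \cite{Ba} for an account. Granting that proof, all of the results above are unconditional. We keep the hypotheses in the statements to show what each argument uses.
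\smallskip

General large value estimates do not seem to give these theorems. The relevant power of the prime sum is a Dirichlet polynomial of some length $N$ that exceeds its root mean square by a factor $N^{c}$. The Hal\'asz--Montgomery method needs a factor larger than $N^{1/4}$, even on the Lindel\"of hypothesis. Guth and Maynard \cite{GM} pass that threshold for polynomials with bounded coefficients. Our coefficients, however, are supported on only $N^{1-2c+o(1)}$ integers, and when they are scaled to be bounded the large values have size $N^{1/2+o(1)}$. We work instead with the arithmetic of the support, and count pairs of products of small primes whose ratio is very close to $1$. Sections \ref{sec-end}--\ref{sec-other} deduce the theorems from three such counts, which are proved in Section \ref{sec-count}.
\smallskip

We do not improve the constant $\frac14$ for \emph{every} large $t$, and that problem remains open. Over function fields, Ulmer \cite{U} showed that the corresponding explicit formula bound for the order of vanishing is asymptotically attained, so a pointwise improvement would presumably need some feature special to the integers. The truth should lie much lower. Farmer, Gonek and Hughes \cite{FGH} predict that the maximal order of $S(t)$ is $\sqrt{\log t\log\log t}$, in which case $E(c,T)=0$ for large $T$.

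\section{Preliminary results}\label{sec-pre}

We let $T$ be large and put $L=\log T$ and $\ell=\log L$. Implied constants may depend on fixed parameters such as $c$ and $\varepsilon$. A \emph{prime polynomial of length $y$} is a sum
$$P(t)=\sum_{y<p\le2y}a_p\,p^{-it},\qquad|a_p|\le1.$$
Given $y$, we always define $\alpha$ by
$$y^{\alpha}=L.$$
Our first lemma is the argument of \cite{CCM} with the sum over primes left unestimated.

\begin{lemma}\label{lem-reduce}
Assume RH. Fix $0<c\le\frac14$ and $0<\alpha_0<2c$. There is a family of $O(\ell)$ prime polynomials, with lengths satisfying $\alpha_0\le\alpha\le\frac12+o(1)$, such that at each $c$-exceptional $t\in[T,3T]$ some member of the family satisfies
\begin{equation}\label{large}
|P(t)|\ge\sqrt y\,L\,\ell^{-5}.
\end{equation}
\end{lemma}

\begin{proof}
Put $x=L^{1/\alpha_0}=e^{2\pi\Delta}$ and $f(u)=\arctan(1/u)-u/(1+u^2)$. By \cite[Lemma 4]{CCM}, away from the ordinates $\gamma$ of the zeros,
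$$S(t)=\frac1\pi\sum_\gamma f(t-\gamma)+O(1).$$
By \cite[Lemma 8]{CCM}, there are real entire functions $m^\pm$ with $m^-\le f\le m^+$ on the real line and $\int m^\pm=\pm\pi/(2\Delta)$. Their Fourier transforms are supported in $[-\Delta,\Delta]$ and are $O(1)$. They satisfy $m^\pm(u)\ll(1+u^2)^{-1}$ for real $u$, and $m^\pm(z)\ll\Delta^2e^{2\pi\Delta|\operatorname{Im}z|}/(1+\Delta|z|)$ in general. The explicit formula, applied as in \cite[Section 5]{CCM}, gives
$$\sum_\gamma m^\pm(t-\gamma)=\pm\frac{\log t}{4\Delta}-\frac1\pi\Rep\sum_{n\le x}\frac{\Lambda(n)}{n^{1/2+it}}\,\widehat m^\pm\Big(-\frac{\log n}{2\pi}\Big)+O(1).$$
The squares and higher powers of primes contribute $O(\ell)$. Hence
\begin{equation}\label{Sprime}
\pm S(t)\le\frac{\log t}{2\log x}+\Rep\sum_{p\le x}\frac{b_p^\pm\log p}{p^{1/2+it}}+O(\ell),
\end{equation}
where the coefficients $b_p^\pm\ll1$ do not depend on $t$. Taking one-sided limits extends this to the ordinates. Using \cite[Lemmas 3 and 6]{CCM} as in \cite[Section 3]{CCM}, we obtain upper bounds of the same form for $S_1(t)$ and $-S_1(t)$, with the respective main terms
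$$\frac{\log t}{48\pi\Delta^2}=\frac{\pi\log t}{12\log^2x}\qquad\text{and}\qquad\frac{\log t}{24\pi\Delta^2}=\frac{\pi\log t}{6\log^2x}.$$

These four main terms are asymptotic to the bounds in \eqref{bounds} with $\alpha_0/2$ in place of $c$. Since $\alpha_0/2<c$, at a $c$-exceptional point one of the four prime sums is $\gg L/\ell^2$. Split each sum into $O(\ell)$ blocks $y<p\le2y$, where $y\le x$ is a power of $2$. The coefficients in a block are $O(\ell/\sqrt y)$, so after rescaling some block satisfies \eqref{large}. As $|P(t)|\le y$, we may discard the blocks with $y<L^2\ell^{-10}$.
\end{proof}

From now on $L\le y\le L^{O(1)}$, and $k$ is an integer with $y^k\le T^{O(1)}$. Then $k\ll L/\ell$, and we shall use without comment that
$$k!\le L^k\qquad\text{and}\qquad 2^k,\ \ell^k,\ y=T^{o(1)}.$$
All $o(1)$ terms are uniform in $y$ and $k$. Let $Z_k$ be the number of $2k$-tuples of primes in $(y,2y]$ for which
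\begin{equation}\label{defZ}
\Big|\log\frac{p_1\cdots p_k}{p_1'\cdots p_k'}\Big|\le\frac1T.
\end{equation}

\begin{lemma}\label{lem-moment}
Let $P$ be a prime polynomial of length $y$, and let $R$ be the number of integers $n\in[T,2T]$ such that $|P(t)|\ge V$ for some $t\in[n,n+1]$. Then $RV^{2k}\ll LTZ_k$. In particular, for the threshold in \eqref{large},
\begin{equation}\label{R}
R\le T^{1+o(1)}\,\frac{Z_k}{(yL^2)^k}.
\end{equation}
\end{lemma}

\begin{proof}
Put $D=P^k$ and $w(t)=\big(\frac{\sin(t/2T)}{t/2T}\big)^2$. We have $w\gg1$ on $[T,3T]$ and
$$\int_{-\infty}^\infty w(t)e^{-itu}\dd t=2\pi T\max(1-T|u|,0).$$
Expanding the squares gives $\int w|D|^2\ll TZ_k$ and $\int w|D'|^2\ll L^2TZ_k$. The maximum of $|D|^2$ on $[n,n+1]$ is at most $\int_n^{n+1}(|D|^2+2|DD'|)$. Summing over $n$ and applying the Cauchy--Schwarz inequality proves the lemma.
\end{proof}

\noindent{\it Remark.} If $(2y)^k<T$, then the two products in \eqref{defZ} are equal, so $Z_k\le k!\,y^k$. The largest such $k$ gives
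\begin{equation}\label{diag}
R\le T^{1-\alpha+o(1)},
\end{equation}
and with Lemma \ref{lem-reduce} this proves \eqref{classical}. To do better we must estimate $Z_k$ when the products are longer than $T$.

\section{Passing the square root: Proof of Theorem \ref{thm-end}}\label{sec-end}

Unique factorization shows that, when $y^k\ge T$, the proportion of tuples satisfying \eqref{defZ} is at most $T^{-1+\alpha+o(1)}$. The next lemma saves a further power of $T$ while keeping the length of the products polynomial in $T$. It is unconditional.

\begin{lemma}\label{lem-sp}
For each $b>1$ there are $\eta\in(0,\frac14]$ and an integer $J\ge1$ with the following property. If $L^b\le y\le L^3$, then there is an integer $K\ge1$ with $y^K\le T^J$ and
$$Z_K\le y^{2K}\,T^{-1+\alpha(1-\eta)+o(1)}.$$
\end{lemma}

The proof is given in Section \ref{sec-count}.

\begin{proof}[Proof of Theorem \ref{thm-end}]
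Let $\eta$ and $J$ be given by Lemma \ref{lem-sp} with $b=\frac32$, and put $\delta=\eta/(16J)$. Apply Lemma \ref{lem-reduce} with $c=\frac14-\delta$ and $\alpha_0=\frac12-3\delta$. Each polynomial in the family has $L^{3/2}\le y\le L^3$ and $1-2\alpha\le6\delta$. By \eqref{R} with $k=K$,
$$R\le T^{\alpha(1-\eta)+o(1)}\,y^{(1-2\alpha)K}\le T^{\frac12-\frac\eta2+6\delta J+o(1)}=T^{\frac12-\frac\eta8+o(1)}.$$
Since $\eta/8\ge2\delta$, summing over the $O(\ell)$ polynomials completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The $(\frac14-\delta)$-exceptional points of $[T,3T]$ lie in $O(T^{1/2-\delta})$ unit intervals. The points within $2\sqrt T$ of these intervals form a set of measure $O(T^{1-\delta})$. For any other $t\in[T,2T]$ and any $0<h\le\sqrt t$, neither $t$ nor $t+h$ is exceptional. Hence $|S(t)|+|S(t+h)|\le(\frac12-2\delta+o(1))\log t/\log\log t$.
\end{proof}

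\section{Proof of Theorem \ref{thm-all} via Dirichlet characters}\label{sec-all}

When $\alpha$ is well below $\frac12$, the factor $y^{(1-2\alpha)K}$ in the last section is too large. We show instead that the diagonal bound for $Z_k$ remains valid for products somewhat longer than $T$.

\begin{lemma}\label{lem-grh}
Assume GRH, and fix $\alpha_0>0$. Suppose that $\alpha_0\le\alpha\le\frac12$, and put
$$\kappa=\frac{2-3\alpha}{2(1-\alpha)^2}=1+\frac{\alpha(1-2\alpha)}{2(1-\alpha)^2}.$$
If $y^k\le T^\kappa$, then $Z_k\le T^{o(1)}(yL)^k$.
\end{lemma}

This lemma is also proved in Section \ref{sec-count}.

\begin{proof}[Proof of Theorem \ref{thm-all}]
Fix $\alpha_0<2c$ and take a polynomial from Lemma \ref{lem-reduce}. If $\alpha>\frac12$, then $R\le T^{1/2+o(1)}$ by \eqref{diag}. Otherwise let $k=\lfloor\kappa L/\log y\rfloor$. By \eqref{R} and Lemma \ref{lem-grh},
$$R\le T^{1+o(1)}L^{-k}=T^{1-\alpha\kappa+o(1)},$$
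and
$$1-\alpha\kappa=\frac{2-6\alpha+5\alpha^2}{2(1-\alpha)^2}=\frac12+\frac12\Big(\frac{1-2\alpha}{1-\alpha}\Big)^2.$$
This is decreasing on $(0,\frac12]$, so it is largest at $\alpha=\alpha_0$. Summing over the family and taking $\alpha_0$ close to $2c$ gives the theorem.
\end{proof}

\section{Proofs of Theorems \ref{thm-q} and \ref{thm-one}}\label{sec-other}

\subsection{Prime moduli}
In this subsection the prime $q$ takes the place of $T$, so that $L=\log q$. Let $Z_k(q)$ be the number of $2k$-tuples of primes in $(y,2y]$ with $p_1\cdots p_k\equiv p_1'\cdots p_k'\pmod q$. We need the following explicit counterpart of Lemma \ref{lem-sp}, proved in Section \ref{sec-count}.

\begin{lemma}\label{lem-q}
Suppose that $\frac13\le\alpha\le\frac12+o(1)$, and let $k$ be the largest integer with $(2y)^k<q$. Then
$$Z_{2k}(q)\le y^{4k}\,q^{-1+\alpha(1-\lambda)+o(1)},\qquad\text{where }\ \lambda=\frac{3-5\alpha}8.$$
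\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm-q}]
Let $\chi$ be non-principal and $|t|\le1$. The partial fraction expansion of $L'/L$ gives $S(t,\chi)=\frac1\pi\sum_\gamma f(t-\gamma)+O(1)$ exactly as for $\zeta(s)$; see \cite{CCM2}. The explicit formula for $L(s,\chi)$ with test function $h$ \cite[Theorem 5.12]{IK} has no polar terms and has the conductor term $\widehat h(0)(\log q)/2\pi$. For $h(z)=m^\pm(t-z)$ the gamma factor contributes $O(1)$. Thus \eqref{Sprime} holds for $S(t,\chi)$, with $\log q$ in place of $\log t$ and $b_p^\pm\chi(p)$ in place of $b_p^\pm$.

Fix $\alpha_0$ slightly below $\frac12-2\delta$. As in Lemma \ref{lem-reduce}, a character violating the bound of the theorem makes one of $O(\ell)$ sums $\sum_{y<p\le2y}a_p\chi(p)p^{-it}$ at least $\sqrt yL\ell^{-5}$ in modulus, for some $|t|\le1$. Moving $t$ to the nearest multiple of $1/y$ changes the sum by $O(\ell)$. We may therefore absorb $p^{-it}$ into $a_p$, at the cost of halving the threshold and enlarging the family to $q^{o(1)}$ sums.

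Fix one of these sums, and let $R$ be the number of characters for which it is large. By orthogonality, its $4k$-th power sums in modulus to at most $qZ_{2k}(q)$ over all characters. Lemma \ref{lem-q} then gives
$$R\le q^{\alpha(1-\lambda)+o(1)}\,(y/L^2)^{2k}=q^{g(\alpha)+o(1)},\qquad g(\alpha)=\tfrac58\alpha(1+\alpha)+2-4\alpha.$$
The function $g$ is decreasing on $[0,1]$, and
$$g\big(\tfrac12-2\delta\big)=\tfrac{15}{32}+\tfrac{11}2\delta+\tfrac52\delta^2<\tfrac{15}{32}+6\delta.$$
The theorem follows if $\alpha_0$ is close enough to $\frac12-2\delta$.
\end{proof}

\subsection{The $1$-line}

\begin{proof}[Proof of Theorem \ref{thm-one}]
Let $\eta$ be given by Lemma \ref{lem-sp} with $b=(1+A)/2$, and choose $B\in[b,A)$ with $(1-\eta)/B<1/A$. On RH we have, for $t\in[T,3T]$,
$$\log\zeta(1+it)=\sum_{2\le n\le L^3}\frac{\Lambda(n)}{n^{1+it}\log n}+o(1);$$
see \cite[Lemma 1]{GS}. By Mertens' theorem,
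$$\log|\zeta(1+it)|\le\log(Be^{\gamma_0}\ell)+\Rep\sum_{L^B<p\le L^3}p^{-1-it}+o(1).$$
At the points in the theorem the last sum is therefore $\gg1$. After a dyadic subdivision, one of $O(\ell)$ prime polynomials with $L^B\le y\le L^3$ satisfies $|P(t)|\gg y/\ell$. By Lemmas \ref{lem-moment} and \ref{lem-sp}, each does so on at most $T^{\alpha(1-\eta)+o(1)}$ unit intervals. Since $\alpha\le1/B$, the theorem follows.
\end{proof}

\section{Nearby products of primes}\label{sec-count}

\subsection{Background and tools}
Estimating $Z_k$ is a problem about smooth numbers in short intervals. The bound that comes from unique factorization corresponds to an inequality of Hildebrand \cite{H}. Two ideas from the study of smooth numbers lie behind our improvements. Bourgain, Ford, Konyagin and Shparlinski \cite{BFKS} showed that a multiplicative subgroup of size $p$ modulo $p^2$ contains too few small integers to include all the smooth ones, and so passed the exponent $2$ in Lenstra's $(\log p)^2$ bound for Fermat quotients. Lemmas \ref{lem-sp} and \ref{lem-q} are in that spirit. Lemma \ref{lem-grh} follows the known approach to pairs of nearby smooth numbers, in which one of the two is only required to have a large smooth divisor; see de la Bret\`eche and Drappeau \cite{BDr}.

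Write $e(u)=e^{2\pi iu}$, and let $\|u\|$ be the distance from $u$ to the nearest integer. We quote two sum-product estimates. The first is Bourgain's theorem \cite[Theorem 7]{B}, in the form for several measures given by Bourgain and Dyatlov \cite[Proposition 3.2]{BD}.

\begin{lemma}\label{lem-B}
For each $s\in(0,1]$ there are an integer $\nu\ge1$ and $\eta_0\in(0,\frac12]$ with the following property. Let $\xi\ge1$, and let $\mu_1,\dots,\mu_\nu$ be measures on $[1,2]$ of mass at most $1$. Suppose that $\mu_i(I)\le|I|^s$ for each $i$ and each interval $I$ with $\xi^{-1}\le|I|\le\xi^{-\eta_0}$. Then
$$\int e(\xi x_1\cdots x_\nu)\dd\mu_1(x_1)\cdots\dd\mu_\nu(x_\nu)\ll_s\xi^{-\eta_0}.$$
\end{lemma}

The second is a special case of a theorem of Petridis and Shparlinski \cite[Theorem 1.1]{PS}.

\begin{lemma}\label{lem-PS}
Let $q$ be prime. Let $w_1,w_2,w_3$ be functions on $\F_q^*$, each bounded by $1$ and supported on a set of $M$ elements. Then
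$$\sum_{x_1,x_2,x_3}w_1(x_1)w_2(x_2)w_3(x_3)\,e\Big(\frac{x_1x_2x_3}q\Big)\ll q^{1/4}M^{19/8}.$$
\end{lemma}

It is convenient to count in probabilistic language. Let $\pi_y$ be the number of primes in $(y,2y]$, so that $y/\ell\ll\pi_y\le y$. A \emph{random $k$-product} is a product of $k$ independent primes, each chosen uniformly from $(y,2y]$. By unique factorization, a random $k$-product $U$ satisfies
\begin{equation}\label{atom}
\max_n\PP(U=n)\le\frac{k!}{\pi_y^k}\le T^{o(1)}\,y^{-(1-\alpha)k}.
\end{equation}
We also note that for any real random variable $W$ and any $0<\omega\le\frac14$,
\begin{equation}\label{fejer}
\PP(\|W\|\le\omega)\ll\omega+\max_{1\le h\le1/\omega}|\E\,e(hW)|.
\end{equation}
Indeed, with $M=\lfloor1/(2\omega)\rfloor$, the Fej\'er polynomial $\frac1M\sum_{|h|<M}(1-\frac{|h|}M)e(hu)$ is non-negative everywhere and is at least $4/\pi^2$ when $\|u\|\le\omega$.

\subsection{Proof of Lemma \ref{lem-sp}}
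Let $\nu$ and $\eta_0$ be given by Lemma \ref{lem-B} with $s=\frac13(1-\frac1b)$, and put
$$\eta=\frac{\eta_0}2,\qquad J=\nu+1,\qquad k=\Big\lfloor\frac{(1-\eta)L}{\log y}\Big\rfloor,\qquad K=Jk.$$
Then $y^k=T^{1-\eta+o(1)}$ and $y^K\le T^J$. Let $X,X',U_1,\dots,U_\nu$ be random $k$-products and let $Y$ be a random $\nu k$-product, all independent. With $W=XU_1\cdots U_\nu/Y$, we have
$$\pi_y^{-2K}Z_K=\PP\big(|\log(W/X')|\le1/T\big).$$
On this event $|W-X'|\le\omega$, where $\omega=2(2y)^k/T=T^{-\eta+o(1)}$. Thus $\|W\|\le\omega$, and $X'$ is the integer nearest to $W$. Since $X'$ is independent of $W$, \eqref{atom} gives
\begin{equation}\label{split}
\pi_y^{-2K}Z_K\le T^{-(1-\alpha)(1-\eta)+o(1)}\,\PP(\|W\|\le\omega).
\end{equation}
We claim that
\begin{equation}\label{decay}
\E\,e(hW)\ll T^{-\eta}\qquad(1\le h\le1/\omega).
\end{equation}
Granting this, \eqref{fejer} bounds the last probability in \eqref{split} by $T^{-\eta+o(1)}$. The lemma follows, because $(1-\alpha)(1-\eta)+\eta=1-\alpha(1-\eta)$.
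\smallskip

To prove \eqref{decay}, we first show that a random $k$-product $U$ satisfies
\begin{equation}\label{frost}
\PP\big(z\le U\le z(1+\sigma)\big)\le\sigma^s\qquad(z>0,\ \ T^{-5/4}\le\sigma\le T^{-\eta}).
\end{equation}
Let $i=\lfloor\log(1/\sigma)/(2\log y)\rfloor$. Then $i\le k$, since $\frac58<1-\eta$. Fix all but $i$ of the prime factors of $U$. The product of the remaining ones is an integer not exceeding $(2y)^i$, and any two of its values compatible with the event in \eqref{frost} differ by at most
$$\sigma(2y)^i\le\sigma^{1/2}T^{o(1)}<1.$$
So there is at most one such value. By \eqref{atom} and the inequality $\alpha\le1/b$, its probability is at most $T^{o(1)}\sigma^{(1-1/b)/2}$. As $\sigma\le T^{-\eta}$, this is at most $\sigma^s$ for large $T$, which proves \eqref{frost}.

For $0\le v<k$, let $\mu_v$ be the distribution of $U/(2^vy^k)$ restricted to $(1,2]$. Given $X$ and $Y$, the expectation of $e(hW)$ is a sum of $k^\nu=T^{o(1)}$ integrals
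$$\int e(\xi x_1\cdots x_\nu)\dd\mu_{v_1}(x_1)\cdots\dd\mu_{v_\nu}(x_\nu),\qquad\xi=hX\,\frac{2^{v_1+\cdots+v_\nu}y^{\nu k}}{Y}.$$
The last fraction is $T^{o(1)}$, so $T^{1-\eta-o(1)}\le\xi\le T^{1+o(1)}$. In particular $[\xi^{-1},\xi^{-\eta_0}]\subset[T^{-5/4},T^{-\eta}]$, and \eqref{frost} verifies the hypothesis of Lemma \ref{lem-B}. Each integral is therefore at most $T^{-2\eta(1-\eta)+o(1)}$ in modulus. Since $2(1-\eta)\ge\frac32$, this proves \eqref{decay}. \qed

\subsection{Proof of Lemma \ref{lem-grh}}
Let $Z_k^*$ count the tuples in \eqref{defZ} for which the two products are coprime, with $Z_0^*=1$. Suppose that the two products in \eqref{defZ} have exactly $k-i$ prime factors in common, counted with multiplicity. Choosing the positions of these factors on both sides, their values on one side, and their order on the other, we find that
$$Z_k\le\sum_{i=0}^k\binom ki^2\,y^{k-i}\,(k-i)!\,Z_i^*.$$
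It is therefore enough to prove that $Z_k^*\le T^{o(1)}(yL)^k$ whenever $k\ge1$ and $y^k\le T^\kappa$.

Put
$$\theta=\frac{1-2\alpha}{2-3\alpha}\in[0,\tfrac12),\qquad j=\lfloor\theta k\rfloor,\qquad H=\frac{(2y)^k}T.$$
A direct calculation gives
\begin{equation}\label{ident}
\frac1\kappa=1-\alpha\theta\qquad\text{and}\qquad\alpha\theta=(1-2\alpha)(1-2\theta).
\end{equation}
By the first identity, $T\ge y^{(1-\alpha\theta)k}$. Hence
\begin{equation}\label{H}
H\le2^ky^{\alpha\theta k}\le T^{o(1)}L^{j}.
\end{equation}

Take a tuple counted by $Z_k^*$, and write
$$m=p_1\cdots p_k,\qquad r=m-p_1'\cdots p_k',\qquad d=p_1'\cdots p_j'.$$
Then $0<|r|\le H$, so we may assume that $H\ge1$. Moreover $m\equiv r\pmod d$ and $(m,d)=1$. Once $m$, $r$ and $d$ are known, the primes $p_{j+1}',\dots,p_k'$ are determined up to order. Detecting the congruence with characters, we obtain
\begin{equation}\label{chars}
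Z_k^*\le L^{k-j}\sum_{p_1',\dots,p_j'}\frac1{\varphi(d)}\sum_{\chi\bmod d}F(\chi)^k\,\overline{G(\chi)},
\end{equation}
where
$$F(\chi)=\sum_{y<p\le2y}\chi(p),\qquad G(\chi)=\sum_{0<|r|\le H}\chi(r).$$
The outer sum in \eqref{chars} has at most $y^j$ terms, and $\varphi(d)\ge(y/2)^j$. By \eqref{H}, the principal characters contribute at most
$$L^{k-j}\,2^j\,y^k\,2H\le T^{o(1)}(yL)^k.$$

Now let $\chi$ be non-principal. On GRH we have $F(\chi)\ll\sqrt y\log(dy)\ll\sqrt y\,L$ by \cite[Theorem 13.7]{MV}. GRH also implies the Lindel\"of bound for $L(s,\chi)$, so Perron's formula gives $G(\chi)\ll_\varepsilon H^{1/2}(dH)^\varepsilon$. Thus $|G(\chi)|\le T^{o(1)}H^{1/2}$. We apply these bounds to $G(\chi)$ and to $k-2j$ of the factors $F(\chi)$. For the other $2j$ factors we use orthogonality:
$$\frac1{\varphi(d)}\sum_{\chi\bmod d}|F(\chi)|^{2j}\le y^j\,2^j\,j!\le T^{o(1)}(yL)^j.$$
This holds because a product of $j$ primes from $(y,2y]$ is at most $2^jd$, and so takes at most $2^j$ values in any one residue class modulo $d$. The non-principal characters therefore contribute to \eqref{chars} at most
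$$T^{o(1)}L^{k-j}\,y^j\,H^{1/2}\,(\sqrt y\,L)^{k-2j}\,(yL)^j=T^{o(1)}(yL)^k\,H^{1/2}\Big(\frac L{\sqrt y}\Big)^{k-2j}.$$
Finally, $L/\sqrt y=y^{-(1-2\alpha)/2}\le1$ and $k-2j\ge(1-2\theta)k$. By \eqref{H} and the second identity in \eqref{ident},
$$H^{1/2}\Big(\frac L{\sqrt y}\Big)^{k-2j}\le T^{o(1)}\,y^{\frac k2\left(\alpha\theta-(1-2\alpha)(1-2\theta)\right)}=T^{o(1)}.$$
This completes the proof. \qed

\subsection{Proof of Lemma \ref{lem-q}}
Here $q$ again takes the place of $T$, and $y^k=q^{1+o(1)}$. Put $j=\lfloor(1-\lambda)k\rfloor$. Let $U_1,U_2,U_3$ be random $k$-products, $X$ a random $j$-product and $Y$ a random $(k-j)$-product, all independent. Let $W\in[1,q-1]$ be the residue of $U_1U_2(U_3Y)^{-1}$ modulo $q$. Since $X\le(2y)^j<q$, we have
$$\pi_y^{-4k}Z_{2k}(q)=\PP(X=W).$$
On this event $\|W/q\|\le\omega$, where $\omega=(2y)^j/q=q^{-\lambda+o(1)}$. By \eqref{atom} and \eqref{fejer},
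\begin{equation}\label{qsplit}
\pi_y^{-4k}Z_{2k}(q)\le q^{-(1-\alpha)(1-\lambda)+o(1)}\Big(\omega+\max_{1\le h<q}|\E\,e(hW/q)|\Big).
\end{equation}

Put $B=\pi_y^k/k!$, so that $B\ge q^{1-\alpha-o(1)}$. The values of a random $k$-product are less than $q$, so they are distinct non-zero residues. There are $\binom{\pi_y+k-1}k\le2^kB$ of them, and each has probability at most $1/B$. The same is true of $hY^{-1}U_3^{-1}$ when $h$ and $Y$ are fixed. Lemma \ref{lem-PS} now gives
$$\E\,e(hW/q)\ll B^{-3}\,q^{1/4}\,(2^kB)^{19/8}\le q^{\frac14-\frac58(1-\alpha)+o(1)}=q^{-\lambda+o(1)}.$$
Inserting this in \eqref{qsplit} proves the lemma. \qed

\end{document}
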